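\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{The integral and fractional $n$-queens completion thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\qc(n)$ be the largest integer such that every placement of at most $\qc(n)$ non-attacking queens on an $n\times n$ chessboard extends to one of $n$ queens. Glock, Munh\'a Correia and Sudakov conjectured that $\qc(n)$ is asymptotically equal to its fractional relaxation. We prove this conjecture and show that $\qc(n)/n$ converges. We also show that the limit lies between $1/9$ and $0.212$, improving the previous bounds $1/52$ and $0.216$. The proofs combine linear programming duality with the arithmetic removal lemma and a method for transferring fractional completions from small boards to large ones.
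\end{abstract}

\section{Introduction}

An \emph{$n$-queens configuration} consists of $n$ queens on an $n\times n$ chessboard, no two of which attack each other. The number of such configurations is now well understood~\cite{BK,Simkin}. Much less is known about a question going back to Nauck in 1850: if some queens are already on the board, can the remaining ones be added? Deciding this is NP-complete~\cite{GJN}, but the answer is always yes if few queens are given. We are interested in how many can be allowed.

We identify the board with $[n]^2$. Its \emph{lines} are the \emph{rows}, the \emph{columns} and the \emph{diagonals}, on which $x$, $y$ and $x\pm y$, respectively, are constant. A \emph{partial configuration} is a set $Q$ of squares with at most one on each line. A line is \emph{blocked} if it meets $Q$ and \emph{free} otherwise, and $\Lambda(Q)$ is the set of squares on no blocked line. A \emph{completion} of $Q$ is an $n$-queens configuration containing it. A \emph{fractional completion} is a non-negative weighting of $\Lambda(Q)$ with total weight $n-|Q|$ and weight at most $1$ on each line. The following thresholds were introduced by Glock, Munh\'a Correia and Sudakov~\cite{GMS}.

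\begin{defin}
Let $\qc(n)$ be the largest $m$ such that all partial configurations of size at most $m$ have a completion. Define $\qc^*(n)$ in the same way with fractional completions.
\end{defin}

They proved that $n/60\le \qc(n)\le\qc^*(n)\le 0.241n$ for large $n$. Eitelmann~\cite{Eit} raised the lower bound to $n/52$, and Nielsen~\cite{Nie} lowered the upper bound to $0.216n$. In \cite[Section~5]{GMS} it is conjectured that $\qc(n)\sim\qc^*(n)$. Our main result confirms this, shows that both thresholds have a limiting constant, and improves both bounds.

\begin{theorem}\label{thm:main}
There is a constant $\gamma$ such that
\[
\lim_{n\to\infty}\frac{\qc(n)}n=\lim_{n\to\infty}\frac{\qc^*(n)}n=\gamma .
\]
Moreover,
\[
\frac19\le\gamma\le\frac{81-12\sqrt{15}}{163}=0.2118\ldots
\]
\end{theorem}

Thus the ratio between the upper and lower bounds drops from more than $11$ to less than $2$. We do not determine $\gamma$.

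In Section~\ref{sec:reduction} we define $\gamma$ and derive the two limits from a ``transfer lemma'' and a ``completion lemma'', which are proved in Section~\ref{sec:lemmas}. The bounds on $\gamma$ are then statements about linear programs. We prove them in Sections~\ref{sec:lower} and~\ref{sec:upper}, without using the two lemmas. Section~\ref{sec:remarks} discusses what remains open.

\section{Completions and fractional configurations}\label{sec:reduction}

For a function $\mu$ on the squares, let $\mu(X)$ be its sum over a set $X$. A \emph{weighting} is a non-negative such function, and $|\mu|$ is its total weight. A weighting is a \emph{fractional configuration} if $\mu(L)\le1$ for every line $L$. It is \emph{$K$-spread} if no square has weight more than $K/n$. The \emph{deficiency} of a partial configuration $Q$ is
\[
\df(Q)=n-|Q|-\max\{|\nu|:\ \nu\text{ is a fractional configuration supported on }\Lambda(Q)\}.
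\]

\begin{defin}
A number $\beta\in[0,1]$ is \emph{admissible} if
\[
\liminf_{n\to\infty}\ \frac1n\max\{\df(Q):|Q|\le\beta n\}=0.
\]
Let $\gamma$ be the supremum of the admissible numbers.
\end{defin}

Every $\beta\in[0,\gamma)$ is admissible. A configuration with a fractional completion has deficiency $0$, so $\limsup\qc^*(n)/n\le\gamma$. Since $\qc(n)\le\qc^*(n)$, both limits follow once we prove $\liminf\qc(n)/n\ge\gamma$.

The definition of $\gamma$ only provides approximate fractional completions along some sequence of board sizes, and their weights may be far too concentrated for rounding. Our first lemma gives spread weightings on all large boards.

\begin{lemma}[transfer lemma]\label{lem:transfer}
For all $K\ge1$ and $\xi>0$ there is $K'$ such that the following holds for large $n$. For every $K$-spread fractional configuration $\mu$ with $|\mu|\le(\gamma-\xi)n$, there is a $K'$-spread weighting $\nu$ such that $\mu+\nu$ is a fractional configuration and $|\mu|+|\nu|\ge(1-\xi)n$.
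\end{lemma}

The second lemma produces an exact completion, provided that there is room to spare on the diagonals. It is important that $\xi$ does not depend on $K$ here.

\begin{lemma}[completion lemma]\label{lem:completion}
For every $0<\delta\le1/2$ there is $\xi>0$ such that the following holds for every $K\ge1$ and all sufficiently large $n$. Let $Q$ be a partial configuration with $|Q|\le0.22n$. Suppose that $\Lambda(Q)$ supports a $K$-spread fractional configuration $\nu$ with $|\nu|\ge n-|Q|-\xi n$ and $\nu(D)\le1-\delta$ for every diagonal $D$. Then $Q$ has a completion.
\end{lemma}

Two more ingredients are needed to connect these lemmas. First, a set of queens is not spread, so we replace it by a spread weighting that uses almost the same lines. Results of this kind for graph packings go back to Haxell and R\"odl~\cite{HR}. We use the following case of the removal lemma for linear systems.

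\begin{theorem}[Kr\'al'--Serra--Vena~\cite{KSV}, Shapira~\cite{Sha}]\label{thm:removal}
For every $\eps>0$ there is $\delta>0$ with the following property. Let $X,Y,U,V\subset\mathbb Z$. If at most $\delta n^2$ squares $(x,y)\in[n]^2$ satisfy $x\in X$, $y\in Y$, $x+y\in U$ and $x-y\in V$, then these squares can be covered by at most $\eps n$ lines.
\end{theorem}

This is \cite[Theorem~1]{KSV} for the system $x+y=u$, $x-y=v$ over a field of prime order between $4n$ and $8n$.

\begin{prop}\label{prop:spread}
For every $\xi>0$ there is $K\ge1$ such that, for every partial configuration $Q$, some $K$-spread fractional configuration $\mu$ vanishes on all free lines and satisfies $|\mu|\ge|Q|-\xi n$.
\end{prop}

\begin{proof}
Let $Z$ be the set of squares whose four lines are all blocked. By linear programming duality, the largest total weight of a $K$-spread fractional configuration on $Z$ equals
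\[
\sum_{L\text{ blocked}}w(L)+\frac Kn\sum_{s\in Z}z(s)
\]
for some $0\le w\le1$ and $z\ge0$ with $z(s)+\sum_{L\ni s}w(L)\ge1$ for all $s\in Z$. This value is at most $n$, so $\sum z\le n^2/K$.

Let $\ell=\lceil8/\xi\rceil$, and obtain $w'$ by rounding $w$ up to multiples of $1/\ell$. Then $\sum w'\le\sum w+\xi n/2$. Call $s\in Z$ \emph{bad} if $\sum_{L\ni s}w'(L)<1$. A bad square has $z(s)\ge1/\ell$, so there are at most $\ell n^2/K$ of them. According to the values of $w'$ on their four lines, the bad squares fall into at most $(\ell+1)^4$ classes, each of the form considered in Theorem~\ref{thm:removal}. Hence, if $K$ is large enough, all bad squares are covered by at most $\xi n/2$ lines. In particular, at most $\xi n/2$ squares of $Q$ are bad. Summing over the other squares of $Q$ gives $\sum w'\ge|Q|-\xi n/2$, and so $\sum w\ge|Q|-\xi n$.
\end{proof}

Second, we have to create the spare room on the diagonals. We do this by enlarging the board and reserving the room with weights placed outside the original board. The \emph{extended board} is $\{1-k,\dots,n+k\}^2$, and its \emph{frame} is the complement of $[n]^2$. A line of the extended board is \emph{old} if it meets $[n]^2$ and \emph{new} otherwise.

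\begin{prop}\label{prop:frame}
For every $0<\theta<1$ there is $K_1\ge1$ such that the following holds for large $n$ and $k=\lceil\theta n\rceil$. Given $t(D)\in\{0,1\}$ for each old diagonal $D$, there is a real function $\sigma$ supported on the frame such that $|\sigma(s)|\le K_1/n$ for all squares $s$, $\sigma(L)=0$ for all rows and columns $L$, and $\sigma(D)=t(D)$ for all old diagonals $D$.
\end{prop}

\begin{proof}
By rotating the board and adding four solutions, we may assume that $t$ is supported on the diagonals $x+y=u$ with $n<u\le2n$. Write $t(u)$ for its value on $x+y=u$, with $t(u)=0$ for $u\le n$. Put $h=\lfloor k/6\rfloor$. Let $\tau_{x,y}(i,j)$ be the coefficient of $X^iY^j$ in
\[
X^xY^y(1-X^{2h})(1-Y^{2h})(1-X^hY^h).
\]
Substituting $Y=1$, $X=1$ and $Y=X^{-1}$ shows that $\tau_{x,y}$ sums to zero on every line on which $i$, $j$ or $i-j$ is constant. Substituting $Y=X$ shows that its sums over the remaining diagonals have generating function $X^{x+y}(1-X^{2h})^3$. Now define
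\[
a(u)=\sum_{i\ge0}\binom{i+2}2t(u-2hi)\quad(u\le2n),\qquad
\sigma=\frac1h\sum_{u=n+1}^{2n}\ \sum_{x=n+1}^{n+h}a(u)\,\tau_{x,u-x}.
\]
The support of $\sigma$ lies in $[n+1,n+4h]\times[1-h,n+3h]$, which is part of the frame. Its sums over the diagonals $i+j=u$ have generating function $(1-X^{2h})^3\sum_{u\le2n}a(u)X^u$, and this agrees with $\sum t(u)X^u$ up to degree $2n$. Finally, $a(u)$ is bounded in terms of $\theta$, and each square lies in the support of at most eight of the $\tau_{x,y}$. This gives the bound on $|\sigma(s)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, the limits]
We use that $0<\gamma<0.22$, as shown in Sections~\ref{sec:lower} and~\ref{sec:upper}. Fix $0<\eps<\gamma$. Take $K_1$ from Proposition~\ref{prop:frame} with $\theta=\eps/10$, and set $\delta=1/(2K_1)$. Choose $0<\xi\le\eps/2$ so that Lemma~\ref{lem:completion} holds with $\delta$ and $12\xi$. Let $n$ be large and let $Q$ be a partial configuration with $|Q|\le(\gamma-\eps)n$. We show that $Q$ has a completion.

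Proposition~\ref{prop:spread} gives a $K$-spread fractional configuration $\mu_0$ on $[n]^2$ which vanishes on the free lines and has $|\mu_0|\ge|Q|-\xi n$. Set $k=\lceil\theta n\rceil$, $n'=n+2k\le2n$ and $\eta=2k/n'\le1/2$. Apply Proposition~\ref{prop:frame} with $t=1$ on the free diagonals and $t=0$ on the blocked ones. Let $\phi$ be equal to $1/n'+\delta\sigma$ on the frame and $0$ elsewhere, so that $0\le\phi\le2/n'$. Every old line has exactly $2k$ squares in the frame, and every new diagonal has at most $2k$. Therefore
\begin{itemize}
\item $\phi(L)=1$ for new rows and columns, and $\phi(L)\le2\eta$ for new diagonals;
\item $\phi(L)=\eta+\delta$ for free old diagonals, and $\phi(L)=\eta$ for all other old lines.
\end{itemize}
Hence $\mu=(1-\eta)\mu_0+\phi$ is a $(2K+2)$-spread fractional configuration on the extended board. Summing over the rows gives $|\phi|=2k+\eta n\le4k$. Thus $|\mu|\le(\gamma-\xi)n'$ and
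\begin{equation}\label{eq:room}
n'-|\mu|=(1-\eta)(n-|\mu_0|)\ge(1-\eta)(n-|Q|).
\end{equation}

Apply Lemma~\ref{lem:transfer} to $\mu$ on the extended board, obtaining $\nu$. The new rows and columns are full, so $\nu$ is supported on $[n]^2$. Moreover,
\[
\sum_{L\text{ blocked}}\nu(L)\le(1-\eta)\sum_{L\text{ blocked}}(1-\mu_0(L))\le4(|Q|-|\mu_0|)\le4\xi n.
\]
Let $\nu'$ be the restriction of $\nu/(1-\eta)$ to $\Lambda(Q)$. It is $2K'$-spread. It has weight at most $1$ on each row and column, and at most $(1-\eta-\delta)/(1-\eta)\le1-\delta$ on each diagonal. By~\eqref{eq:room},
\[
|\nu'|\ge n-|Q|-\frac{\xi n'+4\xi n}{1-\eta}\ge n-|Q|-12\xi n.
\]
Lemma~\ref{lem:completion} now gives a completion of $Q$.
\end{proof}

\section{Proofs of the transfer and completion lemmas}\label{sec:lemmas}

Both proofs need to round spread weightings. As in~\cite{GMS}, we do this by edge colouring a hypergraph. The \emph{codegree} of two vertices is the number of edges containing both.

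\begin{theorem}[Pippenger--Spencer~\cite{PS}, Kahn~\cite{Kahn}]\label{thm:kahn}
For all $k$ and $\eps>0$ there is $\delta>0$ such that, for large $d$, the edges of any $k$-uniform hypergraph with degrees at most $d$ and codegrees at most $\delta d$ can be partitioned into at most $(1+\eps)d$ matchings.
\end{theorem}

\begin{prop}\label{prop:round}
Let $K\ge1$ and $\zeta>0$, and let $n$ be large. For every $K$-spread fractional configuration $\mu$ there is a random partial configuration $Q$, contained in the support of $\mu$, such that always $|Q|\le|\mu|+\zeta n$, and
\[
|\mathbb P[Q\text{ meets }L]-\mu(L)|\le\zeta\quad\text{for every line }L.
\]
In particular, $\big|\E|Q|-|\mu|\big|\le\zeta n$.
\end{prop}

\begin{proof}
Put $d=n/K$ and $m=\lfloor|\mu|+\zeta n\rfloor$. Independently for each square $s$, select $s$ with probability $d\mu(s)$ and give it a uniformly random label from $[m]$. Form a $5$-uniform hypergraph in which each selected square is an edge, consisting of its four lines and its label.

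The expected degree of a line $L$ is $d\mu(L)$, and that of a label is at most $d$. The expected codegree of a line and a label is at most $d/m=O(1)$. By Chernoff's bound, there is an outcome in which all these quantities are within $n^{2/3}$ of their expectations. All other codegrees are at most $1$. By Theorem~\ref{thm:kahn}, the edges split into $\lceil(1+\zeta/2)d\rceil$ matchings, some possibly empty. Let $Q$ be one of these, chosen uniformly at random. The labels ensure that $|Q|\le m$. The probability that $Q$ meets $L$ is the degree of $L$ divided by the number of matchings, which is within $\zeta$ of $\mu(L)$.
\end{proof}

To prove the transfer lemma, we split the board into sub-boards of a fixed size $r$, whose rows and columns form arithmetic progressions. Averaging over progressions is an idea of Varnavides~\cite{Var}; for other convergence results about linear patterns, see~\cite{CS}. Our progressions must stretch across the whole board, and the next proposition shows that they can still be made representative. For $g\colon[n]\to[0,1]$, let
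\[
\disc_q(g)=\sum_{a=1}^q\Big|\sum_{x\equiv a\ (q)}g(x)-\frac1q\sum_xg(x)\Big|.
\]

\begin{prop}\label{prop:sample}
Let $0<\zeta\le1$, let $r$ be large in terms of $\zeta$, and let $n$ be large in terms of $r$. There is a non-empty set $I$ of integers in $[n/r,(1+\zeta)n/r]$ such that, for every $g\colon[n]\to[0,1]$, the average of $\disc_q(g)$ over $q\in I$ is at most $\zeta n$.
\end{prop}

\begin{proof}
Let $P=\lceil4/\zeta^2\rceil$ and $M=P!$. Let $I$ consist of the integers $q\equiv1\pmod M$ in the given interval, so that $|I|\ge\zeta n/(2rM)$. Write $\hat g(\alpha)=\sum_xg(x)e^{2\pi i\alpha x}$, and let $T_d$ be the sum of $|\hat g(t/d)|^2$ over all $t\in[d]$ coprime to $d$. The large sieve inequality~\cite{MV} states that
\[
\sum_{d\le D}T_d\le(n+D^2)\sum_xg(x)^2\le(n+D^2)n.
\]
By the Cauchy--Schwarz inequality and Parseval's identity,
\[
\disc_q(g)^2\le\sum_{t=1}^{q-1}|\hat g(t/q)|^2=\sum_{d\mid q,\ d>1}T_d.
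\]
If $d>1$ divides a member of $I$, then $d$ is coprime to $M$. Hence $d>P$, and $d$ divides at most $|I|/d+1$ members of $I$. With $R=2n/r$, the average of $\disc_q(g)^2$ is therefore at most
\[
\sum_{P<d\le R}\frac{T_d}d+\frac1{|I|}\sum_{d\le R}T_d\le\Big(\frac{2n^2}P+8Rn\Big)+\frac{16Mn^2}{\zeta r}\le\zeta^2n^2.
\]
Here the first sum was estimated by applying the large sieve to the ranges $D<d\le2D$ with $D=P,2P,4P,\dots$. The claim follows by Cauchy--Schwarz.
\end{proof}

We also use a simple \emph{trimming} step. Given a weighting $\nu$ and bounds $b(L)\ge0$, we can decrease $\nu$ until $\nu(L)\le b(L)$ for all lines, losing total weight at most $\sum_L(\nu(L)-b(L))_+$.

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
We may assume $\xi\le\gamma$. Put $\zeta=\xi/(68K)$. Since $\gamma-\xi/2$ is admissible, there are arbitrarily large $r$ with the following property:
\begin{equation}\label{eq:small}
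\text{on the $r\times r$ board, }\ |Q|\le(\gamma-\xi/2)r\ \text{ implies }\ \df(Q)\le\zeta r.
\end{equation}
Fix such an $r$, large enough for Proposition~\ref{prop:sample} and for Proposition~\ref{prop:round} with parameters $2K$ and $\zeta$. We prove the lemma with $K'=r$.

Parametrize each row by $y$ and every other line by $x$. Given $q$, let $L_a$ be the set of squares of $L$ whose parameter is congruent to $a$ modulo $q$. Write $R_x$ for row $x$. Apply Proposition~\ref{prop:sample} to the function $n\mu/K$ along each of the fewer than $6n$ lines, and to the function $x\mapsto\mu(R_x)$. By averaging, some integer $q\in[n/r,(1+\zeta)n/r]$ satisfies
\[
E:=\sum_L\sum_{a=1}^q\Big|\mu(L_a)-\frac{\mu(L)}q\Big|+\sum_{a=1}^q\Big|\sum_{x\equiv a}\mu(R_x)-\frac{|\mu|}q\Big|\le7K\zeta n.
\]
Extend $\mu$ by zero to $[qr]^2$. This board is partitioned into the $q^2$ \emph{sub-boards}
\[
S_{a,b}=\{(x,y):x\equiv a,\ y\equiv b\pmod q\}.
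\]
Each is a copy of the $r\times r$ board, and the lines of the sub-boards are precisely the non-empty sets $L_a$.

On a sub-board $S$, the weighting $q\mu$ has values at most $2K/r$. Trim it, and then scale it down if necessary, to obtain a fractional configuration $\mu_S$ on $S$ with $|\mu_S|\le(\gamma-\xi)r$. As $\mu(L)\le1$, trimming loses at most $\sum_{L,a}(q\mu(L_a)-1)_+\le qE$ over all sub-boards together. As $|\mu|/q\le(\gamma-\xi)r$, scaling loses at most
\[
\sum_{a,b}\Big|q\mu(S_{a,b})-\frac{|\mu|}q\Big|
\le\sum_{a,b}\bigg(q\sum_{x\equiv a}\Big|\mu((R_x)_b)-\frac{\mu(R_x)}q\Big|+\Big|\sum_{x\equiv a}\mu(R_x)-\frac{|\mu|}q\Big|\bigg)\le qE.
\]
So $\mu_1=\frac1q\sum_S\mu_S$ satisfies $\mu_1\le\mu$ and $|\mu|-|\mu_1|\le14K\zeta n$.

Apply Proposition~\ref{prop:round} to $\mu_S$ to obtain a random partial configuration $Q_S$ on $S$. Its size is always at most $(\gamma-\xi/2)r$. By~\eqref{eq:small}, the squares of $S$ not attacked by $Q_S$ support a fractional configuration of total weight at least $r-|Q_S|-\zeta r$. Let $\nu_S$ be the expectation of this fractional configuration. For every line $L'$ of $S$ we have
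\[
\nu_S(L')\le\mathbb P[Q_S\text{ misses }L']\le1+\zeta-\mu_S(L'),
\]
and also $|\mu_S|+|\nu_S|\ge(1-2\zeta)r$. Consequently $\nu_1=\frac1q\sum_S\nu_S$ has values at most $1/q\le r/n$ and satisfies
\[
\mu_1(L)+\nu_1(L)\le1+\zeta\ \text{ for every line }L,\qquad|\mu_1|+|\nu_1|\ge(1-2\zeta)n.
\]

Restrict $\nu_1$ to $[n]^2$. This deletes at most $2\zeta n$ rows and columns, and hence weight at most $4\zeta n$. Then trim with the bounds $1-\mu(L)$, losing at most $6\zeta n+4(|\mu|-|\mu_1|)$. The resulting weighting $\nu$ is $r$-spread, $\mu+\nu$ is a fractional configuration, and $|\mu|+|\nu|\ge(1-12\zeta-56K\zeta)n\ge(1-\xi)n$.
\end{proof}

We turn to the completion lemma. Let $G$ be the bipartite graph between the free rows and the free columns whose edges are the squares of $\Lambda(Q)$. We need that $G$ has no large empty rectangles. This comes from the familiar fact that a diagonal meets the boundary of a rectangle at most twice, which will also drive our lower bound.

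Let $A$ be a non-empty set of free rows and $B$ a non-empty set of free columns. Their \emph{border} $\partial(A,B)$ is the following multiset of squares. For each $y\in B\setminus\{\min B,\max B\}$, it contains $(\min A,y)$ and $(\max A,y)$. For each $x\in A\setminus\{\min A,\max A\}$, it contains $(x,\min B)$ and $(x,\max B)$. Repetitions occur only if $|A|=1$ or $|B|=1$, and we count them.

\begin{prop}\label{prop:border}
Each diagonal contains at most two members of $\partial(A,B)$. In particular, at most $4|Q|$ members lie outside $\Lambda(Q)$. If $|Q|\le0.22n$, $|A|,|B|\ge0.3n$ and $n$ is large, then $e_G(A,B)\ge0.003n^2$.
\end{prop}

\begin{proof}
The border lies on the boundary of an axis-parallel rectangle, or is two copies of part of a row or column. This proves the first statement. The second follows since $2|Q|$ diagonals are blocked. For the third, delete the $j$ smallest and $j$ largest elements of both $A$ and $B$, where $0\le j\le0.02n$. The resulting borders are disjoint, and each has at least $4\cdot0.26n-8-0.88n\ge0.15n$ members in $\Lambda(Q)$.
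\end{proof}

The rest of the argument follows the proof of the rainbow matching lemma in~\cite{GMS}: we reserve random diagonals and use them for short augmenting paths. We quote the following case of \cite[Lemma~3.4]{GMS}, which builds on~\cite{APS}.

\begin{lemma}[\cite{GMS}]\label{lem:split}
Fix $p,c>0$. Choose each diagonal independently with probability $p$, and let $G'$ consist of the edges of $G$ with both diagonals chosen. With probability $1-o(1)$, all sets $A$ of at least $cn$ free rows and $B$ of at least $cn$ free columns satisfy $e_{G'}(A,B)=p^2e_G(A,B)+o(n^2)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:completion}]
Put $p=\delta/5$, $\xi=p^4/10^4$ and $N=n-|Q|$. The minimum degree of $G$ is at least $n-3|Q|\ge0.34n$. Independently assign each diagonal to one of the classes $1,\dots,5$, with probability $p$ each, or to class $0$, with probability $1-\delta$. Let $G_i$ consist of the edges of $G$ with both diagonals in class $i$. Let $\nu_0$ be the restriction of $\nu/(1-\delta)^2$ to $G_0$.

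Different squares in a row or column share no diagonal, and different squares on a diagonal share no other diagonal. So, after conditioning on the class of $D$ when considering a diagonal $D$, Hoeffding's inequality applies along every line. We can therefore fix an assignment such that
\begin{itemize}
\item $G_1,\dots,G_5$ have minimum degree at least $p^2n/3$ and satisfy the conclusion of Lemma~\ref{lem:split} with $c=p^2/4$;
\item $\nu_0(L)=\nu(L)+o(1)$ for every row and column $L$;
\item $\nu_0(D)\le\nu(D)/(1-\delta)+o(1)\le1+o(1)$ for every diagonal $D$.
\end{itemize}
Scale $\nu_0$ by a factor $1-o(1)$ and apply Proposition~\ref{prop:round}. This gives a partial configuration $M_0\subset E(G_0)$ of size at least $N-2\xi n$.

We now increase its size one at a time, each time adding at most five edges from outside $G_0$. Suppose that the current configuration $M\subset E(G)$ has size less than $N$, and view it as a matching in $G$. It has at most $10\xi n$ edges outside $G_0$, so it occupies at most $20\xi n$ diagonals of non-zero class. Call an edge of $G_1\cup\dots\cup G_5$ \emph{available} if neither of its diagonals meets $M$. At most $20\xi n$ of these edges are unavailable at each vertex, and at most $20\xi n^2=p^4n^2/500$ in total.

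Let $a$ be a row and $b$ a column of $G$ not covered by $M$. The available edges of $G_1$ join $a$ to at least $p^2n/3-22\xi n\ge p^2n/4$ covered columns. Let $A_1$ be the set of rows matched to these columns.

We claim that the available edges of $G_2$ join $A_1$ to at least $0.32n$ columns. Otherwise, let $B'$ be the set of the remaining free columns. Every row of $A_1$ has at least $0.02n$ neighbours in $B'$ in the graph $G$. Hence $e_{G_2}(A_1,B')\ge p^4n^2/200-o(n^2)$, so one of these edges is available, a contradiction. At least $0.3n$ of the columns reached are covered. Let $A_2$ be the set of rows matched to them.

Starting from $b$ and using $G_3$ and $G_4$, we obtain in the same way a set $B_2$ of at least $0.3n$ columns. By Proposition~\ref{prop:border}, $e_{G_5}(A_2,B_2)\ge0.003p^2n^2-o(n^2)$, so one of these edges is available.

We have found a walk from $a$ to $b$ in which five available edges, one from each of $G_1,\dots,G_5$, alternate with four edges of $M$. It passes from rows to columns along available edges and back along $M$. Removing its cycles therefore leaves an augmenting path. The available edges on this path belong to different classes, so they share no diagonal with each other or with $M$. Switching along the path gives a partial configuration in $E(G)$ of size $|M|+1$. When the size reaches $N$, we have completed $Q$.
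\end{proof}

\section{Lower bound}\label{sec:lower}

It suffices to show that $1/9$ is admissible. We bound the dual linear program by testing it on borders of rectangles. The rectangles are chosen according to the dual weights, so the positions of the blocked rows and columns play no role.

\begin{prop}\label{prop:lower}
If $|Q|\le n/9$, then $\df(Q)=O(1)$.
\end{prop}

\begin{proof}
Let $n$ be large and put $N=n-|Q|$, so that $8|Q|\le N$. By linear programming duality, there are weights $w(L)\in[0,1]$ on the free lines, with sum $N-\df(Q)$, such that $\sum_{L\ni s}w(L)\ge1$ for all $s\in\Lambda(Q)$. Let $\Delta$ be the total weight of the diagonals. Define the \emph{price} of a free row or column as $p(L)=1/2-w(L)$. Then
\begin{equation}\label{eq:price}
\df(Q)=\sum_Lp(L)-\Delta,\qquad w(D)+w(D')\ge p(R)+p(C),
\end{equation}
whenever $R,C,D,D'$ are the row, the column and the two diagonals of a square in $\Lambda(Q)$.

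Adding a constant to all row prices and subtracting it from all column prices preserves~\eqref{eq:price}. We may thus assume that the highest row price equals the highest column price, and that $|p|\le1$. List the free rows and columns as $L_1,\dots,L_{2N}$ in order of non-increasing price, starting with one row and one column. For $0<x\le1$, put $f(x)=p(L_{\lceil2Nx\rceil})$ and $F(x)=\int_0^xf$. Then $\sum_Lp(L)=2NF(1)$.

We claim that, uniformly for $0<a\le3/4\le b\le1$,
\begin{equation}\label{eq:rect}
\frac\Delta N\ge F(a)+F(b)+\Big(b-\frac14\Big)f(a)+af(b)-2F\Big(\frac18\Big)-O\Big(\frac1N\Big).
\end{equation}
Let $T_x$ consist of the first $\max(2,\lceil2Nx\rceil)$ lines in the list. They all have price at least $f(x)$. Let $A_x$ be the rows and $B_x$ the columns among them. Let $Z$ be the union, with multiplicity, of $\partial(A_a,B_b)$ and $\partial(A_b,B_a)$. Its members arise in two ways.
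\begin{itemize}
\item All but at most four lines $L\in T_b$ contribute two squares, where $L$ crosses lines of $T_a$. Give these squares the \emph{score} $p(L)+f(a)$.
\item All but at most four lines $L\in T_a$ contribute two squares, where $L$ crosses lines of $T_b$. Give these squares the score $p(L)+f(b)$.
\end{itemize}
The total score is $4N\big(F(b)+bf(a)+F(a)+af(b)\big)+O(1)$.

By Proposition~\ref{prop:border}, at most $8|Q|\le N$ members of $Z$ lie outside $\Lambda(Q)$. Since $|Z|\ge3N-O(1)$, we can delete exactly $N$ members, including all of these. A member contributed by $L$ has score at most $p(L)+f(a)$, and each line contributes at most four members. So the deleted score is at most $Nf(a)+8NF(1/8)$. By~\eqref{eq:price}, the score of each remaining member is at most the weight of its two diagonals. Each diagonal contains at most four members of $Z$, so the remaining score is at most $4\Delta$. This proves~\eqref{eq:rect}.

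Now choose $a$ and $b$ at random. Pick a row of the following table with the given probability, and then take $40a$ and $40b$ independently and uniformly from the given intervals.
\[
\begin{array}{c|cc}
\text{probability}&40a&40b\\\hline
10/26&[0,5]&[39,40]\\
7/26&[5,20]&[37,39]\\
9/26&[20,30]&[30,37]
\end{array}
\]
The expectation of the main term in~\eqref{eq:rect} is a linear functional of $f$. Its value on the indicator function of $(0,x]$ is
\[
S(x)=\E\Big[\min(a,x)+\min(b,x)+\Big(b-\frac14\Big)\mathbf 1_{a\le x}+a\,\mathbf 1_{b\le x}\Big]-2\min\Big(x,\frac18\Big).
\]
Between consecutive endpoints of the intervals in the table, $\E\min(a,x)$ and $\E\min(b,x)$ are concave and the other terms are linear. At the endpoints we have the following values.
\[
\begin{array}{c|ccccccc}
40x&0&5&20&30&37&39&40\\\hline
1040\,S(x)&0&270&1043.5&1560&1935.5&2050&2080\\
1040\cdot2x&0&260&1040&1560&1924&2028&2080
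\end{array}
\]
Hence $S(x)\ge2x$ on $[0,1]$, with equality at $x=1$. The non-increasing step function $f$ is a constant plus a non-negative combination of indicator functions of intervals $(0,x]$. So the functional has value at least $2F(1)$ on $f$. Averaging~\eqref{eq:rect} now gives $\Delta\ge2NF(1)-O(1)$, and $\df(Q)=O(1)$ by~\eqref{eq:price}.
\end{proof}

\section{Upper bound}\label{sec:upper}

As in~\cite{GMS}, we place queens in the centre of the board and certify by weights on the lines that they cannot be completed. Our line weights are essentially those of Nielsen~\cite{Nie}. The improvement comes from a different placement, which keeps the queens closer to the main diagonals.

In this section coordinates are measured from the centre of the board, and we write
\[
\kappa(x,y)=|x|+|y|+|x+y|+|x-y|=2(|x|+|y|)+\big||x|-|y|\big|.
\]
We begin with a fixed pattern on the $30\times30$ board, whose coordinates are $\pm\frac12,\dots,\pm\frac{29}2$.

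\begin{prop}\label{prop:pattern}
There is a fractional configuration $\pi$ on the $30\times30$ board with $|\pi|=30$ and $\sum_s\pi(s)\kappa(s)=1016$, which has total weight $2$ on the main diagonals.
\end{prop}

\begin{proof}
Give weight $\theta=1$ to the pairs
\[
(1,7),\ (2,10),\ (3,8),\ (4,6),\ (5,9),
\]
and weight $\theta=1/2$ to the pairs
\[
(11,14),\ (12,13),\ (12,15),\ (13,14),\ (11,11),\ (15,15).
\]
For each pair $(i,j)$, put weight $\theta/2$ on every square whose coordinates have absolute values $i-\frac12$ and $j-\frac12$, in either order. Every row and column then has weight $1$.

If $i<j$, the pair gives weight $\theta$ to the diagonals with $|x\pm y|=j-i$ and to those with $|x\pm y|=i+j-1$. If $i=j$, it gives weight $\theta$ to the main diagonals and $\theta/2$ to those with $|x\pm y|=2i-1$. The differences account for weight $1$ at each of $0,1,2,3,4,5,6,8$. The sums account for weight $1$ at each of $7,9,10,11,13,24,26$, and for weight $1/4$ at $21$ and $29$. So $\pi$ is a fractional configuration. Finally, $\sum\pi\cdot(|x|+|y|)=450$ and $\sum\pi\cdot\big||x|-|y|\big|=4(1+2+3+4+5+6+8)=116$.
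\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, upper bound]
Fix $\beta$ with $(81-12\sqrt{15})/163<\beta<1/4$, and let $\zeta>0$ be small. We show that $\beta+\zeta$ is not admissible. Rescale the coordinates by $1/n$, so that the board lies in $[-\frac12,\frac12]^2$.

Let $\ell=\lfloor\beta n/30\rfloor$. Replace each square $s$ of the pattern by an $\ell\times\ell$ block with all weights equal to $\pi(s)/\ell$. Place the result as centrally as possible on the $n\times n$ board, and call it $\mu$. The weight of a diagonal under $\mu$ is a convex combination of the weights of two neighbouring diagonals under $\pi$. Hence $\mu$ is an $O(1)$-spread fractional configuration, and $|\mu|=\beta n-O(1)$.

Up to an error $O(1/n)$, the average of $\kappa$ over a block is its value at the centre of the block, unless the block is centred on a main diagonal. In that case the average is larger by one third of the side length. Therefore
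\begin{equation}\label{eq:cost}
\sum_s\mu(s)\kappa(s)=\Big(1016+\frac23\Big)\frac{\ell^2}n+O(1)=\frac{61}{54}\beta^2n+O(1).
\end{equation}

Put $\rho=(1+\beta)/4$. Give the row or column with coordinate $u$ the weight $\big||u|-\rho\big|$, and give the diagonal $x\pm y=u$ the weight $(\rho-|u|)_+$. The total weight of all lines is
\[
\Omega=\Big(6\rho^2-2\rho+\frac12\Big)n+O(1).
\]
Let $W(x,y)$ be the weight of the four lines through $(x,y)$. Clearly $W\ge4\rho-\kappa$. One of $|x+y|$ and $|x-y|$ equals $v=\big||x|-|y|\big|$, so the triangle inequality also gives $W\ge v+(\rho-v)_+\ge\rho$.

Let $Q$ be a partial configuration and $\nu$ a fractional configuration on $\Lambda(Q)$. Since $W\ge\rho$, the total weight of the free lines is at least $\rho|\nu|$. That is, $\rho|\nu|\le\Omega-\sum_{s\in Q}W(s)$, and so
\[
\rho\,\df(Q)\ge\rho n-\Omega+\sum_{s\in Q}(W(s)-\rho).
\]
Now let $Q$ be the random configuration obtained from $\mu$ by Proposition~\ref{prop:round}. It has size at most $(\beta+\zeta)n$. The sum $\sum_{s\in Q}W(s)$ is the weight of the lines meeting $Q$, so
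\[
\E\sum_{s\in Q}(W(s)-\rho)\ge\sum_s\mu(s)(W(s)-\rho)-O(\zeta n)\ge3\rho|\mu|-\sum_s\mu(s)\kappa(s)-O(\zeta n).
\]
Together with~\eqref{eq:cost}, this gives, for all large $n$,
\begin{equation}\label{eq:final}
\frac{\rho\,\E\,\df(Q)}n\ge3\rho(1+\beta)-6\rho^2-\frac12-\frac{61}{54}\beta^2-O(\zeta)=\frac{-163\beta^2+162\beta-27}{216}-O(\zeta).
\end{equation}
The roots of the numerator are $(81\pm12\sqrt{15})/163$, so the right-hand side is a positive constant when $\zeta$ is small. Hence $\beta+\zeta$ is not admissible, and the bound on $\gamma$ follows.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The problem of finding $\qc(n)$ asymptotically was divided in~\cite{GMS} into two parts: proving $\qc(n)\sim\qc^*(n)$, and evaluating $\qc^*(n)$. Theorem~\ref{thm:main} settles the first and reduces the second to finding one constant. To prove that $\gamma\ge\beta$, it is now enough to bound the deficiency by $o(n)$ for configurations of size at most $\beta n$, and only along some sequence of board sizes. No spreadness or spare room is required.

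Better patterns can improve the bound~\eqref{eq:final} only slightly. In a partial configuration, each value of $|x|$ or $|y|$ occurs at most twice, and each value of $\big||x|-|y|\big|$ at most four times. So $\beta n$ queens always have $\sum\kappa\ge\frac98\beta^2n-O(1)$, in the scaling of Section~\ref{sec:upper}. Replacing $61/54$ by $9/8$ in~\eqref{eq:final} would only give $(3-\sqrt3)/6=0.2113\ldots$

There seems to be more room in the lower bound. When a square of a border is attacked along one diagonal, our argument also gives up the other diagonal through that square. It further lets the attacked squares occupy the worst positions on every border at once. We expect $\gamma$ to be close to our upper bound, but we have no proof of this.

\begin{problem}
Determine $\gamma$. Is it true that $\gamma\ge(3-\sqrt3)/6$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{APS} N.~Alon, A.~Pokrovskiy and B.~Sudakov, Random subgraphs of properly edge-coloured complete graphs and long rainbow cycles, \emph{Israel J. Math.} 222 (2017), 317--331.
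\bibitem{BK} C.~Bowtell and P.~Keevash, The $n$-queens problem, arXiv:2109.08083.
\bibitem{CS} P.~Candela and O.~Sisask, Convergence results for systems of linear forms on cyclic groups and periodic nilsequences, \emph{SIAM J. Discrete Math.} 28 (2014), 786--810.
\bibitem{Eit} D.~Eitelmann, \emph{The $n$-queens completion problem}, Bachelor thesis, Universit\"at Heidelberg, 2023.
\bibitem{GJN} I.~P.~Gent, C.~Jefferson and P.~Nightingale, Complexity of $n$-queens completion, \emph{J. Artificial Intelligence Res.} 59 (2017), 815--848.
\bibitem{GMS} S.~Glock, D.~Munh\'a Correia and B.~Sudakov, The $n$-queens completion problem, \emph{Res. Math. Sci.} 9 (2022), article 41; arXiv:2111.11402.
\bibitem{HR} P.~E.~Haxell and V.~R\"odl, Integer and fractional packings in dense graphs, \emph{Combinatorica} 21 (2001), 13--38.
\bibitem{Kahn} J.~Kahn, Asymptotically good list-colorings, \emph{J. Combin. Theory Ser. A} 73 (1996), 1--59.
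\bibitem{KSV} D.~Kr\'al', O.~Serra and L.~Vena, A removal lemma for systems of linear equations over finite fields, \emph{Israel J. Math.} 187 (2012), 193--207; arXiv:0809.1846.
\bibitem{MV} H.~L.~Montgomery and R.~C.~Vaughan, The large sieve, \emph{Mathematika} 20 (1973), 119--134.
\bibitem{Nie} H.~M.~Nielsen, Improved asymptotic upper bound on the $n$-queens completion threshold, arXiv:2606.24400.
\bibitem{PS} N.~Pippenger and J.~Spencer, Asymptotic behavior of the chromatic index for hypergraphs, \emph{J. Combin. Theory Ser. A} 51 (1989), 24--42.
\bibitem{Sha} A.~Shapira, A proof of Green's conjecture regarding the removal properties of sets of linear equations, \emph{J. London Math. Soc.} 81 (2010), 355--373.
\bibitem{Simkin} M.~Simkin, The number of $n$-queens configurations, \emph{Adv. Math.} 427 (2023), 109127.
\bibitem{Var} P.~Varnavides, On certain sets of positive density, \emph{J. London Math. Soc.} 34 (1959), 358--360.
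\end{thebibliography}

\end{document}
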